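\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\oM}{\overline{M}}
\newcommand{\oY}{\overline{Y}}
\newcommand{\NE}{\overline{NE}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cF}{\mathcal{F}}

\title[The ample cone of the moduli space of marked cubic surfaces]{The ample cones of the moduli spaces of marked cubic surfaces and of six lines in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the cone of curves, and hence the ample cone, of Naruki's compactification of the moduli space of marked cubic surfaces. The cone has dimension $61$ and exactly $700$ extremal rays. Only $660$ of these are spanned by one-dimensional boundary strata. The other $40$ are spanned by curves of cyclic cubic surfaces, so the analogue of the F-conjecture fails for this complex fourfold. We deduce that the analogue of the F-conjecture holds for the moduli space $\overline{M}(3,6)$ of stable arrangements of six lines in the plane. The proofs require no computer calculation.
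\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ denote the moduli space of smooth marked complex cubic surfaces, and let $\oY$ be Naruki's cross-ratio compactification \cite{Nar}. It is a smooth projective fourfold with an action of the Weyl group $W=W(E_6)$, and it is the log canonical compactification of $Y$ \cite{HKT}. Like the moduli space $\oM_{0,n}$ of stable rational curves, it is stratified by a normal crossings boundary.

We call the closure of a one-dimensional boundary stratum an \emph{F-curve}. A divisor is \emph{F-nef} if it has nonnegative degree on every F-curve. The F-conjecture for a stratified moduli space is the statement that F-nef divisors are nef, or equivalently that the F-curves generate the closed cone of curves $\NE$. In this paper we compute $\NE(\oY)$. This settles the F-conjecture for $\oY$, and also for the stable pair compactification $\oM(3,6)$ of the moduli space of six lines in $\bP^2$.

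\subsection{Summary of results}

\subsubsection{Curves of cyclic cubic surfaces}
There are $40$ ways to partition the root system $E_6$ into four subsystems of type $3A_2$. In Section \ref{sec:cyclic} we attach a rational curve $C_T\subset\oY$ to each such partition $T$. We then exhibit an F-nef divisor of degree $-1$ on $C_T$ (Corollary \ref{cor:fails}). Thus the F-conjecture is false for $\oY$.

\subsubsection{The cone of curves}
In Sections \ref{sec:Fnef} and \ref{sec:cone} we prove our main result, Theorem \ref{thm:main}: the cone $\NE(\oY)$ is generated by the F-curves and the $40$ curves $C_T$. The ample cone of $\oY$ is therefore cut out by three explicit families of inequalities, with $540$, $120$ and $40$ members. None of these inequalities is redundant.

\subsubsection{Six lines in the plane}
In Section \ref{sec:lines} we push these generators forward to $\oM(3,6)$. The $40$ extra rays disappear, and we obtain the F-conjecture for $\oM(3,6)$ (Theorem \ref{thm:lines}).

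\subsection{Moduli of stable rational curves}

\subsubsection{The F-conjecture}
The conjecture for $\oM_{0,n}$ goes back to Fulton; see \cite{GKM}. It was proved by Keel and McKernan for $n\le7$ \cite{KM}, and by Fedorchuk and Mellit for $n=8$ \cite{FM}. Alexeev recently disproved it for large $n$ \cite{Ale0,Alep}. His examples in positive characteristic start at $n=17$, while those in characteristic zero need an enormous number of marked points.

\subsubsection{Methods}
We borrow two ideas from the study of $\oM_{0,n}$.
\begin{enumerate}
\item Keel and McKernan showed that the $K$-negative extremal rays come from the boundary \cite{KM}. To prove that a divisor which is nef on the boundary is nef, it is then enough to write it as $cK+E$, with $c\ge0$ and $E$ an effective boundary divisor; see also \cite{Gib}.
\item To find effective boundary expressions, one starts from a symmetrically normalized expression and corrects its negative coefficients. Larsen did this for $\oM_{0,7}$ \cite{Lar}.
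\end{enumerate}
The main work below is to bound the negative coefficients on $\oY$ (Proposition \ref{prop:ineq}), and to show that the curves $C_T$ are the only obstruction to removing them (Proposition \ref{prop:KE}).

\subsection{Moduli of marked cubic surfaces}
Colombo and van Geemen computed the rational Picard group of $\oY$, which has dimension $61$ \cite{CvG}. The closest earlier work on its cone of curves is Schock's description of the $W$-invariant cones of effective curves and divisors \cite{SchW}. These cones are two-dimensional, and the invariant cone of curves is generated by sums of F-curves. To our knowledge, the full cones of curves of $\oY$ and $\oM(3,6)$ had not been determined.

We work over $\bC$. Divisors have real coefficients, and $\equiv$ denotes numerical equivalence.

\section{Roots and boundary}

\subsection{The root system}\label{sec:roots}

Roots are taken up to sign, so $E_6$ has $36$ of them. A \emph{cusp} is a subsystem of type $3A_2$, regarded as a set of nine roots. Its three $A_2$-subsystems are its \emph{factors}. There are $120$ subsystems $A_2$, and each is a factor of exactly one of the $40$ cusps. The group $W$ is transitive on roots, on $A_2$-subsystems, on cusps, and on triples of pairwise orthogonal roots.

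\subsubsection{Coordinates}
For $k=1,2,3$ and $c\in\bF_3$, take vectors $\varepsilon^k_c$ with $\sum_c\varepsilon^k_c=0$ and $\langle\varepsilon^k_c,\varepsilon^l_d\rangle=\delta_{kl}(\delta_{cd}-\frac13)$. The roots are
\[
\alpha^k_c=\varepsilon^k_{c+1}-\varepsilon^k_{c-1},\qquad\qquad
\varepsilon^1_{p_1}+\varepsilon^2_{p_2}+\varepsilon^3_{p_3}\quad(p\in\bF_3^3).
\]
We identify a root of the second kind with the point $p$, often written $p_1p_2p_3$. Then $\alpha^k_c\perp p$ if and only if $p_k=c$, and $p\perp q$ if and only if $p$ and $q$ agree in exactly one coordinate. Let $e_1,e_2,e_3$ be the standard basis of $\bF_3^3$. The cusps are the following.
\begin{enumerate}
\item The cusp $\Theta_*$ consisting of the nine roots $\alpha^k_c$.
\item 27 cusps $\Theta_p$, with factors $\{\alpha^k_{p_k},\,p+e_k,\,p-e_k\}$ for $k=1,2,3$.
\item 12 affine planes $\{\sum s_kp_k=c\}$ with $s_k=\pm1$. The factors of such a plane are its three lines of direction $(s_1,s_2,s_3)$.
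\end{enumerate}
The group $S_3\wr S_3$ acts on $\bF_3^3$ by permuting the coordinates and their values. It acts on the roots through elements of $W$ which fix $\Theta_*$.

\subsubsection{Tetrads}
By transitivity, the following facts can be checked for $\Theta_*$ using this list.
\begin{enumerate}
\item Two distinct cusps are either disjoint or have exactly three roots in common, one from each factor of either cusp. In the second case we say that they \emph{meet}. We write $\Theta^\perp$ for the set of $12$ cusps disjoint from $\Theta$.
\item A \emph{tetrad} is a set of four pairwise disjoint cusps, so it partitions the roots. Each cusp lies in four tetrads, and two disjoint cusps lie in exactly one. There are $40$ tetrads, and $W$ permutes them transitively.
\item A cusp outside a tetrad is disjoint from exactly one member of the tetrad.
\item An orthogonal triple of roots is contained in exactly two cusps, and is orthogonal to exactly one further root.
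\end{enumerate}
Indeed, the tetrads through $\Theta_*$ come from the four parallel classes of planes, and $\Theta_p$ is disjoint from a plane if and only if the plane contains $p$. The triple $\Theta_*\cap\Theta_p$ is orthogonal to the root $p$.

For later use, define planes
\[
\Pi_i=\{p_1+p_2+p_3=i\},\qquad \Pi'_j=\{-p_1+p_2+p_3=j\}\qquad(i,j\in\bF_3).
\]

\subsection{Boundary}\label{sec:boundary}

\subsubsection{Known results}
We use the following facts. See \cite{Nar,HKT} for (N1), \cite{CvG,HKT} for (N2), and \cite{AF,CvGL,HKT} for (N3).
\begin{itemize}
\item[(N1)] The boundary $B=\oY\setminus Y$ is a simple normal crossings divisor. Its components are the divisors $D_\rho\cong\oM_{0,6}$ indexed by roots and the divisors $D_\Theta\cong(\bP^1)^3$ indexed by cusps. The components meeting $D_\rho$ correspond to the $15$ roots orthogonal to $\rho$ and the $10$ cusps containing $\rho$. They cut out the boundary divisors $\delta_{ij}$ and $\delta_{ijk}$ of $\oM_{0,6}$, respectively. The components meeting $D_\Theta$ correspond to the roots of $\Theta$. The roots in a factor of $\Theta$ cut out three fibers of the corresponding projection $(\bP^1)^3\to\bP^1$.
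\item[(N2)] The boundary divisors span $N^1(\oY)$, and $K+B$ is ample, where $K=K_{\oY}$.
\item[(N3)] Let $\mathfrak h$ be the complex reflection representation of $W$, and let $\bP(\mathfrak h)^\circ$ be the complement of the root hyperplanes in $\bP(\mathfrak h)$. There is a dominant equivariant morphism $\pi:\bP(\mathfrak h)^\circ\to Y$. A unit on $Y$ pulls back to a constant times a monomial $\prod\rho^{m_\rho}$, and its order along $D_\rho$ is $m_\rho$. The ratios of the Coble covariants $P_\Theta=\prod_{\rho\in\Theta}\rho$ descend to units on $Y$, and the $P_\Theta$ embed $Y$ in $\bP^{39}$.
\end{itemize}

\subsubsection{F-curves}
We write a divisor as
\begin{equation}\label{eq:D}
D=\sum_\rho x_\rho D_\rho+\sum_\Theta y_\Theta D_\Theta,
\end{equation}
and use $x(S)$ and $y(S)$ for sums of coefficients over a set $S$. There are two types of F-curves.
\begin{enumerate}
\item If $\Theta$ and $\Theta'$ meet, let $a(\Theta,\Theta')$ be the intersection of the three divisors $D_\rho$ with $\rho\in\Theta\cap\Theta'$. Let $\delta$ be the root orthogonal to $\Theta\cap\Theta'$. Then
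\begin{equation}\label{eq:a}
D\cdot a(\Theta,\Theta')=x_\delta+y_\Theta+y_{\Theta'}-x(\Theta\cap\Theta').
\end{equation}
There are $540$ such curves.
\item If $A$ is a factor of $\Theta$, let $b(A)$ be the class of $D_\Theta\cap D_\beta\cap D_\gamma$, where $\beta$ and $\gamma$ are taken from the other two factors. Then
\begin{equation}\label{eq:b}
D\cdot b(A)=x(A)-y_\Theta.
\end{equation}
There are $120$ such classes.
\end{enumerate}
These formulas are the usual intersection numbers of the F-curves of types $(2,2,1,1)$ and $(3,1,1,1)$ on $\oM_{0,6}$. To find the degree of a component containing the curve, compute inside a different divisor $D_\rho$ containing it.

Let $\cF$ be the cone generated by the F-curves. By \cite{KM}, applied to $\oM_{0,6}$, every curve contained in a boundary divisor is numerically an effective sum of F-curves in that divisor. By \eqref{eq:a} and \eqref{eq:b}, each boundary divisor therefore has nonpositive degree on all of its own curves.

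\subsubsection{Relations}
Put $B_r=\sum D_\rho$, $B_c=\sum D_\Theta$, and
\[
H_\Theta=\sum_{\rho\in\Theta}D_\rho+3D_\Theta+\sum_{\Theta'\text{ meets }\Theta}D_{\Theta'},\qquad
V_\Theta=\sum_{\rho\in\Theta}D_\rho+2D_\Theta-\sum_{\Theta'\in\Theta^\perp}D_{\Theta'}.
\]

\begin{lemma}\label{lem:relations}\
\begin{enumerate}
\item The divisor of $P_\Theta/P_{\Theta'}$ is $H_\Theta-H_{\Theta'}$, and the $H_\Theta$ have no common point. Their common class $H$ has degree $1$ on the curves $a(\Theta,\Theta')$ and degree $0$ on the curves $b(A)$.
\item $K\equiv\frac14(B_c-B_r)$, and $V_\Theta\equiv-K$ for every $\Theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The orders along the $D_\rho$ are given by (N3). They determine the orders along the cusp divisors, because a principal divisor has degree zero in \eqref{eq:b}.

Up to symmetry, the components of $B$ through a given point are among the three divisors indexed by $\Theta_*\cap\Theta_p$ together with one of $D_{\Theta_*}$ and $D_p$. If $\Pi$ is a plane not containing $p$, then $H_\Pi$ contains none of these components. So there is no common point.

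Averaging over $\Theta$ gives $H\equiv\frac14B_r+\frac34B_c$, and the degrees follow.

(2) The class $K$ is invariant, so it is a combination of $B_r$ and $B_c$. By adjunction $K+B$ has degree one on each F-curve, and this determines the two coefficients. Hence $-K\equiv H-B_c\equiv V_\Theta$.
\end{proof}

\section{Curves of cyclic cubic surfaces}\label{sec:cyclic}

\begin{proposition}\label{prop:cyclic}
For each tetrad $T$ there is a rational curve $C_T\subset\oY$, meeting $Y$, such that $D\cdot C_T=y(T)$ for every divisor \eqref{eq:D}.
\end{proposition}

\begin{proof}
We may take $T=\{\Theta_*,\Pi_0,\Pi_1,\Pi_2\}$. Let $\omega$ be a primitive cube root of unity. Consider the plane in $\bP(\mathfrak h)$ with coordinates $z_1,z_2,z_3$ on which $\varepsilon^k_c=\omega^cz_k$. Up to nonzero scalars, $\alpha^k_c$ restricts to $z_k$ and $p$ restricts to $\sum_k\omega^{p_k}z_k$. The latter form depends, up to a scalar, only on the coset of $p$ modulo $(1,1,1)$. Set
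\[
\tau_{\Theta_*}=z_1z_2z_3,\qquad \tau_{\Pi_i}=z_1^3+z_2^3+z_3^3-3\omega^iz_1z_2z_3 .
\]
These are four distinct members of the Hesse pencil. The cubic $\tau_{\Pi_i}$ is, up to a scalar, the product of the forms attached to the three cosets in $\Pi_i$.

Now restrict the covariants to our plane, again up to scalars.
\begin{enumerate}
\item If $\Theta\in T$, then $P_\Theta$ restricts to $\tau_\Theta^3$.
\item If $p\in\Pi_i$, then the three points $p\pm e_k$, for a fixed sign, represent the three cosets in $\Pi_{i\pm1}$. So $P_{\Theta_p}$ restricts to $\tau_{\Theta_*}\tau_{\Pi_{i+1}}\tau_{\Pi_{i-1}}$.
\item Each of the nine remaining planes contains one point of every coset. Its covariant restricts to $\tau_{\Pi_0}\tau_{\Pi_1}\tau_{\Pi_2}$.
\end{enumerate}
In short, for $\Theta\notin T$ the covariant $P_\Theta$ restricts to the product of the $\tau_{\Theta'}$ over the three cusps $\Theta'\in T$ which meet $\Theta$.

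By (N3), the restriction of $\pi$ to the plane therefore factors through the pencil. This gives a morphism $\nu:\bP^1\to\oY$. It is birational onto its image, because $\tau_{\Pi_0}/\tau_{\Pi_1}$ is a constant times a ratio of two covariants. We define $C_T$ to be the image. The restricted covariants are binary cubics with no common zero, so by Lemma \ref{lem:relations}(1) their zero divisors are the $\nu^*H_\Theta$. In particular $\nu^{-1}(B)$ consists of the four zeros of the linear forms $\tau_\Theta$, $\Theta\in T$.

Let $q$ be the zero of $\tau_\Theta$. The multiplicity of $\nu^*H_{\Theta'}$ at $q$ is $0$ if $\Theta'\in\Theta^\perp$, and $1$ if $\Theta'$ meets $\Theta$. The first statement shows that only $D_\Theta$ and divisors $D_\rho$ with $\rho\in\Theta$ can pass through $\nu(q)$. The roots which occur are pairwise orthogonal, so some cusp $\Theta'$ meeting $\Theta$ contains none of them. For this $\Theta'$, the second statement says that $\nu^*D_\Theta$ has multiplicity one at $q$. For the other choices of $\Theta'$, it then says that no $D_\rho$ passes through $\nu(q)$. This proves the formula.
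\end{proof}

\begin{remark}
Translation by $(1,1,1)$ is an element of $W$ of type $3A_2$ which fixes $C_T$ pointwise. Thus $C_T\cap Y$ parameterizes cyclic triple covers of $\bP^2$ branched along a smooth cubic; see \cite[Section 9.5]{Dol}. We do not use this interpretation.
\end{remark}

\begin{corollary}\label{cor:fails}
The divisor $H-\sum_{\Theta\in T}D_\Theta$ is F-nef and has degree $-1$ on $C_T$.
\end{corollary}

\begin{proof}
Two cusps which meet cannot both lie in $T$, so the degree on $a(\Theta,\Theta')$ is $0$ or $1$. The degree on $b(A)$ is also $0$ or $1$. Finally $H\cdot C_T=3$, so the degree on $C_T$ is $3-4$.
\end{proof}

\section{F-nef divisors}\label{sec:Fnef}

\subsection{Normalized expressions}
Write $\bar x$ for the sum of all the $x_\rho$ and $\bar y$ for the sum of all the $y_\Theta$.

\begin{definition}
The expression \eqref{eq:D} is \emph{normalized} if, for every cusp $\Theta$,
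\begin{equation}\label{eq:norm}
60\,y_\Theta=52\,y_\Theta+4\,y(\Theta^\perp)-\bar y-12\,x(\Theta)+3\,\bar x .
\end{equation}
\end{definition}

We leave $y_\Theta$ on both sides because the equation will be used in this form.

\begin{lemma}\label{lem:norm}
Every class in $N^1(\oY)$ has a normalized expression.
\end{lemma}

\begin{proof}
Let $M$ be the $40\times40$ adjacency matrix of the relation of being disjoint, and let $J$ be the all-ones matrix. Two disjoint cusps are both disjoint from exactly two others, and two cusps which meet are both disjoint from exactly four. Hence $M^2=8I-2M+4J$. The matrix $Q=2I-M+\frac14J$ therefore satisfies $Q^2=6Q$ and $JQ=0$.

Let $P$ be the $40\times36$ matrix whose $(\Theta,\rho)$-entry is $\frac34$ if $\rho\in\Theta$ and $-\frac14$ otherwise. The entries of $PP^{\mathsf T}$ are $|\Theta\cap\Theta'|-\frac94$, so $PP^{\mathsf T}=3Q$. In particular $P$ and $Q$ have the same image.

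The left side of \eqref{eq:norm} minus the right side is the vector $n=4Qy+12Px$. It lies in the image of $Q$, so $Qn=6n$ and its entries sum to zero. Put $t=-n/360$. By Lemma \ref{lem:relations}(2), the divisor $\sum t_\Theta V_\Theta$ is numerically trivial. Adding it to $D$ changes $x$ by $P^{\mathsf T}t$ and $y$ by $Qt$. It therefore changes $n$ by $60Qt=-n$.
\end{proof}

\subsection{Inequalities}

\subsubsection{Statement}

\begin{proposition}\label{prop:ineq}
Let \eqref{eq:D} be a normalized expression of an F-nef divisor, and let $T=\{\Theta_0,\Theta_1,\Theta_2,\Theta_3\}$ be any tetrad, numbered in any order. Write $y_j=y_{\Theta_j}$.
\begin{enumerate}
\item $x_\rho\ge0$ for every root $\rho$.
\item $y_\Theta+y_0+y_1\ge0$ if $\Theta\notin T$ is disjoint from $\Theta_0$.
\item $2y_\Theta+y_1+y_2\ge0$ if $\Theta\notin T$ is disjoint from $\Theta_0$.
\item $3x_\rho+y_1+y_2+y_3\ge0$ if $\rho\in\Theta_0$.
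\end{enumerate}
\end{proposition}

We prove the four parts in the rest of this subsection. In each case we write the left side as a positive combination of degrees on F-curves.

\subsubsection{Proof of (1)}
Let $x'$ be the sum of the coefficients of the $15$ roots orthogonal to $\rho$, and let $x''$ be the sum over the $20$ remaining roots other than $\rho$. Let $y'$ be the sum of the $y_\Theta$ with $\rho\in\Theta$, and put $y''=\bar y-y'$.

An orthogonal pair of roots lies in four cusps, and a nonorthogonal pair lies in one. A cusp not containing $\rho$ is disjoint from exactly four cusps containing $\rho$. Summing \eqref{eq:norm} over the ten cusps containing $\rho$ therefore gives $15x_\rho+3x'-3x''+3y'-y''=0$, that is,
\begin{equation}\label{eq:root}
60x_\rho=45x_\rho-3x'+3x''-3y'+y''=3(10x_\rho+x''-y')+(15x_\rho-3x'+y'').
\end{equation}
The first bracket is the total degree of $D$ on the ten classes $b(A)$ with $\rho\in A$. The second is its total degree on the fifteen curves \eqref{eq:a} with $\delta=\rho$. Hence $x_\rho\ge0$.

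\subsubsection{Reduction by symmetry}
For the remaining parts we may assume that $T=\{\Theta_*,\Pi_0,\Pi_1,\Pi_2\}$ and $\Theta_0=\Theta_*$. The group $S_3\wr S_3$ is transitive on ordered pairs of nonparallel planes, and the stabilizer of $T$ in it is transitive on the roots of $\Theta_*$. So the three inequalities to be proved are
\begin{equation}\label{eq:three}
y_{\Pi'_0}+y_{\Theta_*}+y_{\Pi_0}\ge0,\qquad
2y_{\Pi'_0}+y_{\Pi_1}+y_{\Pi_2}\ge0,\qquad
3x_{\alpha^1_0}+y_{\Pi_0}+y_{\Pi_1}+y_{\Pi_2}\ge0 .
\end{equation}
All three are invariant under the group $G$ generated by
\[
p\mapsto p+(0,1,-1),\qquad p\mapsto(p_1,p_3,p_2),\qquad p\mapsto-p .
\]
Averaging over a subgroup of $W$ preserves both F-nefness and \eqref{eq:norm}. We may therefore assume that the expression is $G$-invariant.

Say that $p$ has \emph{type} $ij$ if $p\in\Pi_i\cap\Pi'_j$, and identify type $ij$ with type $(-i)(-j)$. The types are $00$, $01$, $10$, $11$, $12$. We name the coefficients as follows.
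\begin{center}
\begin{tabular}{l|l||l|l}
Roots & Coefficient & Cusps & Coefficient\\ \hline
$\alpha^1_0$ & $r_0$ & $\Theta_*$ & $y_*$\\
$\alpha^1_1,\alpha^1_2$ & $r_1$ & $\Theta_p$, $p$ of type $ij$ & $y_{ij}$\\
$\alpha^2_c,\alpha^3_c$ & $s$ & $\Pi_0$; \ $\Pi_1,\Pi_2$ & $u_0$; \ $u_1$\\
$p$ of type $ij$ & $x_{ij}$ & $\Pi'_0$; \ $\Pi'_1,\Pi'_2$ & $v_0$; \ $v_1$\\
 & & the six other planes & $w$
\end{tabular}
\end{center}
The terms of \eqref{eq:norm} are then
\begin{align*}
\bar x&=r_0+2r_1+6s+3x_{00}+6(x_{01}+x_{10}+x_{11}+x_{12}),\\
\bar y&=y_*+u_0+2u_1+v_0+2v_1+6w+3y_{00}+6(y_{01}+y_{10}+y_{11}+y_{12}),
\end{align*}
together with the following.
\begin{center}
\begin{tabular}{l|l|l}
$\Theta$ & $x(\Theta)$ & $y(\Theta^\perp)$\\ \hline
$\Theta_*$ & $r_0+2r_1+6s$ & $u_0+2u_1+v_0+2v_1+6w$\\
$\Pi_0$ & $3x_{00}+6x_{01}$ & $y_*+2u_1+3y_{00}+6y_{01}$\\
$\Pi_1$ & $3(x_{10}+x_{11}+x_{12})$ & $y_*+u_0+u_1+3(y_{10}+y_{11}+y_{12})$\\
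$\Pi'_0$ & $3x_{00}+6x_{10}$ & $y_*+2v_1+3y_{00}+6y_{10}$
\end{tabular}
\end{center}

Let $\Pi''=\{p_1+p_2-p_3=0\}$. Formulas \eqref{eq:a} and \eqref{eq:b} give the following degrees of $D$, all of which are nonnegative.
\begin{center}
\begin{tabular}{l|l|l|l}
Curve & Common roots & $\delta$ & Degree\\ \hline
$a(\Pi_0,\Pi'_0)$ & $000,012,021$ & $\alpha^1_0$ & $a_1=r_0+u_0+v_0-3x_{00}$\\
$a(\Pi_1,\Pi'_0)$ & $202,211,220$ & $\alpha^1_2$ & $a_2=r_1+u_1+v_0-3x_{10}$\\
$a(\Pi_1,\Pi'_1)$ & $001,010,022$ & $\alpha^1_0$ & $a_3=r_0+u_1+v_1-3x_{11}$\\
$a(\Pi'_0,\Pi'')$ & $000,101,202$ & $\alpha^2_0$ & $a_4=s+v_0+w-x_{00}-2x_{10}$\\
$a(\Pi_1,\Pi'')$ & $022,112,202$ & $\alpha^3_2$ & $a_5=s+u_1+w-x_{10}-x_{11}-x_{12}$\\
$a(\Theta_*,\Theta_{000})$ & $\alpha^1_0,\alpha^2_0,\alpha^3_0$ & $000$ & $a_6=x_{00}+y_*+y_{00}-r_0-2s$\\
$a(\Theta_*,\Theta_{202})$ & $\alpha^1_2,\alpha^2_0,\alpha^3_2$ & $202$ & $a_7=x_{10}+y_*+y_{10}-r_1-2s$\\
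$a(\Pi_1,\Theta_{000})$ & $100,010,001$ & $111$ & $a_8=x_{01}+u_1+y_{00}-2x_{11}-x_{12}$\\
$a(\Pi_2,\Theta_{202})$ & $002,212,200$ & $010$ & $a_9=u_1+y_{10}-2x_{12}$
\end{tabular}

\medskip
\begin{tabular}{l|l|l}
$A$ & Cusp & Degree on $b(A)$\\ \hline
$000,112,221$ & $\Pi''$ & $b_1=x_{00}+2x_{12}-w$\\
$011,120,202$ & $\Pi''$ & $b_2=x_{01}+x_{10}+x_{11}-w$\\
$\alpha^2_0,010,020$ & $\Theta_{000}$ & $b_3=s+2x_{11}-y_{00}$\\
$\alpha^2_1,101,121$ & $\Theta_{111}$ & $b_4=s+x_{10}+x_{12}-y_{01}$\\
$\alpha^2_1,000,020$ & $\Theta_{010}$ & $b_5=s+x_{00}+x_{11}-y_{11}$\\
$\alpha^2_0,110,120$ & $\Theta_{100}$ & $b_6=s+x_{01}+x_{10}-y_{12}$\\
$\alpha^1_0,100,200$ & $\Theta_{000}$ & $b_7=r_0+2x_{12}-y_{00}$\\
$\alpha^1_2,002,102$ & $\Theta_{202}$ & $b_8=r_1+x_{01}+x_{11}-y_{10}$
\end{tabular}
\end{center}

\subsubsection{Proof of (2)}
The first inequality of \eqref{eq:three} is also invariant under $p\mapsto(-p_1,p_2,p_3)$. So we may assume in addition that $u_i=v_i$, $x_{01}=x_{10}$ and $y_{01}=y_{10}$. Summing \eqref{eq:norm} over $\Theta_*,\Pi_0,\Pi'_0$ gives
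\begin{align*}
60(y_*+2v_0)={}&57y_*+106v_0+20v_1+6w+15y_{00}+12y_{10}-18y_{11}-18y_{12}\\
&-3r_0-6r_1-18s-45x_{00}-36x_{10}+54x_{11}+54x_{12}\\
={}&28a_1+20a_2+30a_4+31a_6+26a_7\\
&+20b_1+4b_2+16b_3+14b_4+18b_5+18b_6\ \ge0 .
\end{align*}

\subsubsection{Proof of (3)}
The left side of the second inequality is $2(v_0+u_1)$. Half the sum of \eqref{eq:norm} over $\Pi'_0$ and $\Pi_1$ gives
\begin{align*}
30(v_0+u_1)={}&3y_*+u_0+26u_1+25v_0+2v_1-6w+3y_{00}-6y_{01}+12y_{10}\\
&+3r_0+6r_1+18s-9x_{00}+18x_{01}-36x_{10}\\
={}&a_1+9a_2+2a_3+15a_4+3a_5+3a_7+3a_8+9a_9\\
&+9b_1+15b_2+6b_4\ \ge0 .
\end{align*}

\subsubsection{Proof of (4)}
The third inequality is also invariant under $p\mapsto p+e_2$. So we may assume that $u_0=u_1$, $v_0=v_1$, $x_{00}=x_{11}$ and $x_{01}=x_{10}=x_{12}$, and likewise for the $y_{ij}$. Its left side is then $3(r_0+u_0)$. Equation \eqref{eq:norm} for $\Pi_0$ and equation \eqref{eq:root} for $\alpha^1_0$ read
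\begin{align*}
60u_0&=57u_0+3y_*-3v_0-6w+3y_{00}+6y_{10}+3r_0+6r_1+18s-9x_{00}-18x_{10},\\
60r_0&=3u_0-3y_*+3v_0+6w-27y_{00}+18y_{10}+45r_0+6r_1-18s-27x_{00}+54x_{10}.
\end{align*}
Adding them and dividing by $12$, we get
\begin{align*}
5(r_0+u_0)&=5u_0+4r_0+r_1-3x_{00}+3x_{10}-2y_{00}+2y_{10}\\
&=2a_8+3a_9+4b_7+b_8\ \ge0 .
\end{align*}
This completes the proof of Proposition \ref{prop:ineq}.

\subsection{Removing the negative coefficients}

\begin{proposition}\label{prop:KE}
Let $D$ be an F-nef divisor with $D\cdot C_T\ge0$ for every tetrad $T$. Then $D\equiv cK+E$, where $c\ge0$ and $E$ is an effective divisor supported on $B$.
\end{proposition}

\begin{proof}
Take a normalized expression of $D$. For real numbers $t_\Theta$ with sum $c$, the divisor $E=D+\sum t_\Theta V_\Theta$ satisfies $D\equiv cK+E$. Its coefficients are
\begin{equation}\label{eq:coeff}
x_\rho+\sum_{\Theta\ni\rho}t_\Theta\qquad\text{and}\qquad y_\Theta+2t_\Theta-t(\Theta^\perp).
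\end{equation}
We must make these numbers and $c$ nonnegative. For a pair of disjoint cusps, define
\[
\mu(\Theta,\Theta')=\min(y_\Theta,y_{\Theta'})+2\max(y_\Theta,y_{\Theta'}).
\]
Below, (1)--(4) refer to the parts of Proposition \ref{prop:ineq}.

\smallskip
\emph{Case I: $\mu\ge0$ for every disjoint pair.} Put $t_\Theta=\max(0,-y_\Theta/2)$. Then $c\ge0$, and the root coefficients are nonnegative by (1). Call $\Theta$ negative if $y_\Theta<0$. No two negative cusps are disjoint, so the coefficient of a negative cusp in $E$ is zero.

Now let $y_\Theta\ge0$. We must show that $t(\Theta^\perp)\le y_\Theta$. Each of the four tetrads through $\Theta$ contains at most one negative cusp. If $\Theta^\perp$ contains only one negative cusp $\Theta'$, then $t_{\Theta'}\le y_\Theta$ because $\mu(\Theta,\Theta')\ge0$. If it contains two or more, then any two of them satisfy $t_{\Theta'}+t_{\Theta''}\le y_\Theta/2$ by (2). There are at most four, so again $t(\Theta^\perp)\le y_\Theta$.

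\smallskip
\emph{Case II: $\mu<0$ for some disjoint pair.} Choose a disjoint pair $\Theta_0,\Theta_1$ minimizing $\mu$, with $y_0\le y_1$. Complete it to a tetrad $T=\{\Theta_0,\dots,\Theta_3\}$ with $y_2\le y_3$. By minimality, every cusp $\Theta$ disjoint from $\Theta_0$ has $y_\Theta\ge y_1$. Put
\[
\sigma=-y_0-y_1,\qquad \gamma=y_0+y_1+y_2+y_3=D\cdot C_T\ge0 .
\]
From $y_0\le y_1$ and $y_0+2y_1<0$ we get $\sigma>0$ and $-\sigma/2\le y_1<\sigma$.

We claim that if $\Theta\notin T$ is disjoint from $\Theta_j$, then
\begin{equation}\label{eq:outside}
y_\Theta\ge0\qquad\text{and}\qquad 3y_\Theta+y_j\ge\sigma .
\end{equation}
If $j=0$, then $y_\Theta\ge\sigma$ by (2) and $y_\Theta\ge y_1$ by minimality. Hence $3y_\Theta+y_0\ge2\sigma+y_1+y_0=\sigma$. If $j\ge1$, then $y_\Theta\ge\sigma/2$, by (2) when $j=1$ and by (3) when $j=2,3$. Since $y_j\ge y_1\ge-\sigma/2$, the claim follows.

We take $t$ to be supported on $T$, and write $t_j=t_{\Theta_j}$. The coefficients \eqref{eq:coeff} become
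\begin{itemize}
\item[(a)] $x_\rho+t_j$ for a root $\rho\in\Theta_j$,
\item[(b)] $y_j+3t_j-c$ for the cusp $\Theta_j$,
\item[(c)] $y_\Theta-t_j$ for a cusp $\Theta\notin T$ disjoint from $\Theta_j$.
\end{itemize}

Suppose first that $\gamma\le\sigma$. Put $t_j=(\gamma-y_j)/3$ for all $j$, so that $c=\gamma\ge0$. Then (a) is nonnegative by (4), (b) is zero, and (c) is nonnegative by \eqref{eq:outside}.

Suppose now that $\gamma>\sigma$. Put
\[
t_0=\frac{\sigma-y_0}{3},\qquad t_1=\frac{\sigma-y_1}{3},\qquad t_2=-t_3=\max\Bigl(0,\frac{\sigma-y_2}{3}\Bigr),
\]
so that $c=\sigma$. For $j\le2$ we have $t_j=\max(0,(\sigma-y_j)/3)$. Hence (a) is nonnegative by (1), (b) is nonnegative by construction, and (c) is nonnegative by \eqref{eq:outside}.

It remains to treat $j=3$. Since $t_3\le0$, the coefficient (c) is nonnegative. If $t_3=0$, then (a) is nonnegative by (1), and (b) equals $y_3-\sigma\ge y_2-\sigma\ge0$. Otherwise $t_3=(y_0+y_1+y_2)/3$. Then (a) is nonnegative by (4), and (b) equals $\gamma-\sigma>0$.
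\end{proof}

\section{The cone of curves}\label{sec:cone}

\begin{theorem}\label{thm:main}\
\begin{enumerate}
\item The cone $\NE(\oY)$ has exactly $700$ extremal rays. They are spanned by
\begin{enumerate}
\item the $540$ F-curves $a(\Theta,\Theta')$,
\item the $120$ classes of F-curves $b(A)$,
\item the $40$ curves $C_T$.
\end{enumerate}
\item The divisor $D=\sum x_\rho D_\rho+\sum y_\Theta D_\Theta$ is nef if and only if
\begin{align*}
x_\delta+y_\Theta+y_{\Theta'}&\ge x(\Theta\cap\Theta') &&\text{whenever $\Theta,\Theta'$ meet and $\delta\perp\Theta\cap\Theta'$},\\
x(A)&\ge y_\Theta &&\text{for every factor $A$ of a cusp $\Theta$},\\
y(T)&\ge0 &&\text{for every tetrad $T$}.
\end{align*}
It is ample if and only if all these inequalities are strict.
\end{enumerate}
\end{theorem}

\subsection{Negative extremal rays}
The next lemma is proved by the method of Keel and McKernan \cite{KM}.

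\begin{lemma}\label{lem:KM}
Every $K$-negative extremal ray of $\NE(\oY)$ lies in $\cF$.
\end{lemma}

\begin{proof}
Let $R$ be such a ray and let $\varphi:\oY\to Z$ be its contraction \cite[Theorem 3.7]{KoM}. It suffices to show that $\varphi$ contracts a curve in $B$. Suppose it does not.

The ray $R$ contains a rational curve of positive anticanonical degree. Its deformations, as a map from $\bP^1$, have dimension at least $5$, so the curve moves. Hence there is an irreducible surface $S\subset\oY$ covered by curves in $R$, and $S\not\subset B$. The ample class $K+B\equiv\frac34B_r+\frac54B_c$ is supported on $B$, so $S\cap B$ contains a curve. It follows that $\varphi(S)$ is a curve and not a point.

Let $F$ be the restriction to $S$ of the pullback of an ample class on $Z$. Then $F^2=0$. Since $\varphi$ has relative Picard number one, the image of $N^1(\oY)$ in $N^1(S)$ is spanned by $F$ and $(K+B)|_S$. It is a hyperbolic plane, so it has a basis $F,F'$ with $F'^2=0$ and $F\cdot F'=1$.

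Let $\Gamma$ be the restriction to $S$ of a boundary divisor meeting $S$. No component of $\Gamma$ is contracted, so $\Gamma\cdot F>0$. A boundary divisor has nonpositive degree on its own curves, so $\Gamma^2\le0$. Thus $\Gamma\equiv\lambda F'-\lambda'F$ with $\lambda>0$ and $\lambda'\ge0$. Every nonnegative combination of such classes has nonpositive square. But the ample class $(K+B)|_S$ is such a combination, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection{Generators}
By \eqref{eq:a}, \eqref{eq:b} and Proposition \ref{prop:cyclic}, the inequalities in (2) say that $D$ is nonnegative on the $700$ listed classes. So they hold if $D$ is nef.

Conversely, suppose that they hold, and write $D\equiv cK+E$ as in Proposition \ref{prop:KE}. Let $\mathcal N$ be the closed cone generated by the irreducible curves which meet $Y$. A sum of two closed subcones of $\NE(\oY)$ is closed, so $\NE(\oY)=\cF+\mathcal N$. Every extremal ray $R$ therefore lies in $\cF$ or in $\mathcal N$.

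If $R\subset\cF$, then $D\cdot R\ge0$ by assumption. Otherwise $R\subset\mathcal N$, so $E\cdot R\ge0$, and $K\cdot R\ge0$ by Lemma \ref{lem:KM}. Again $D\cdot R\ge0$. Hence $D$ is nef. By duality the listed classes generate $\NE(\oY)$, and the statement about ampleness is Kleiman's criterion.

\subsubsection{Extremality}
The intersection formulas show that no two of the listed classes are proportional. They form three $W$-orbits, so it is enough to find one extremal ray in each orbit.

On the three orbits, $H$ has degrees $1,0,3$ and $2H-B_c$ has degrees $0,1,2$. Hence the classes $b(A)$ generate a face of $\NE(\oY)$, and so do the classes $a(\Theta,\Theta')$. Each of these two orbits therefore contains an extremal ray. Finally $\NE(\oY)\ne\cF$ by Corollary \ref{cor:fails}, so some $C_T$ is extremal. \qed

\section{Six lines in the plane}\label{sec:lines}

\begin{theorem}\label{thm:lines}
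The cone $\NE(\oM(3,6))$ is generated by the one-dimensional boundary strata. In other words, a Cartier divisor on $\oM(3,6)$ is nef if and only if it is F-nef.
\end{theorem}

\subsection{Boundary}
Let $M(3,6)$ be the moduli space of six lines, or dually six points, in linearly general position in $\bP^2$. We use the following description of its compactification, due to Luxton \cite{Lux}. The fan was computed by Speyer and Sturmfels \cite[Section 5]{SS}, and our labeling of the boundary follows \cite[Section 2]{Sch36}.

The space $\oM(3,6)$ is the closure of $M(3,6)$ in the toric variety of a fan $\Sigma$ supported on the tropical Grassmannian. A cone of dimension $k$ corresponds to a boundary stratum of codimension $k$. The fan lies in the quotient of $\bR^{20}$, with basis $e_{ijk}$, by the weights coming from rescaling the six points. Its rays are
\[
e_{ijk},\qquad f_{ij}=\sum_ke_{ijk},\qquad g_{ij,kl,mn}=f_{mn}+e_{klm}+e_{kln},
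\]
where the last is unchanged by cyclic permutations of the three pairs. A set of rays lies in a cone if and only if every pair in it does. Up to $S_6$, these pairs are
\begin{gather*}
\{e_{123},e_{145}\},\quad\{e_{123},e_{456}\},\quad\{e_{123},f_{12}\},\quad\{e_{123},f_{45}\},\quad\{f_{12},f_{34}\},\\
\{e_{123},g_{12,34,56}\},\quad\{f_{12},g_{12,34,56}\},\quad\{g_{12,34,56},g_{12,56,34}\}.
\end{gather*}
All cones of dimension at most three are simplicial.

\subsection{The morphism from Naruki's space}
Blowing down six skew lines on a marked cubic surface identifies $Y$ with the open subset of $M(3,6)$ where the six points do not lie on a conic. In suitable coordinates $d_1,\dots,d_6$ on $\mathfrak h$, the roots are
\[
d_i-d_j,\qquad d_{ijk}=d_i+d_j+d_k,\qquad \rho_0=d_1+\dots+d_6,
\]
and $\pi$ is given by the six points $(1:d_i:d_i^3)$ \cite{CvGL}. The Pl\"ucker coordinates are $\pm(d_i-d_j)(d_i-d_k)(d_j-d_k)\,d_{ijk}$.

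By (N3), the valuations of the root divisors for $d_i-d_j$, $d_{ijk}$ and $\rho_0$ are $f_{ij}$, $e_{ijk}$ and $0$, respectively. By \eqref{eq:b}, the valuation of $D_\Theta$ is the sum of the valuations of the roots in any factor of $\Theta$. There are two kinds of cusps.
\begin{enumerate}
\item 10 cusps with a factor $\{\rho_0,d_{ijk},d_{lmn}\}$. The other two factors consist of the differences within $\{i,j,k\}$ and within $\{l,m,n\}$. The valuation is $e_{ijk}+e_{lmn}$.
\item 30 cusps whose factors are $\{d_m-d_n,d_{klm},d_{kln}\}$ and its images under cyclic permutations of the pairs $ij,kl,mn$. The valuation is $g_{ij,kl,mn}$.
\end{enumerate}

\begin{lemma}\label{lem:morphism}
The inclusion $Y\subset M(3,6)$ extends to a morphism $\varphi:\oY\to\oM(3,6)$, with the following properties.
\begin{enumerate}
\item The class $b(A)$ is contracted if $\rho_0\in A$.
\item Every F-curve, except possibly the curves $a(\Theta,\Theta')$ with $\rho_0\in\Theta\cap\Theta'$, maps to a point or onto an F-curve.
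\end{enumerate}
\end{lemma}

\begin{proof}
Compare (N1) with the list of pairs above. It shows that the valuations of the boundary divisors through any point of $\oY$ lie in a common cone of $\Sigma$. The characters in the dual cone have no poles near that point, so the map extends. Moreover, a stratum of $\oY$ maps into the closed stratum of the smallest cone containing its valuations.

For a curve of class $b(A)$ with $\rho_0\in A$, this cone contains four rays of the form $e_{ijk},e_{lmn},f_{ij},f_{lm}$. It thus has dimension four, which proves (1). For every curve in (2) the cone contains at least three rays, so it has dimension at least three.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lines}}
Let $\cF'$ be the cone generated by the F-curves of $\oM(3,6)$. Since $\varphi$ is surjective, it suffices to show that $\varphi_*$ takes the generators of Theorem \ref{thm:main} into $\cF'$. By Lemma \ref{lem:morphism}, only two families remain. We treat them in the coordinates of Section \ref{sec:roots}.

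\subsubsection{F-curves in the conic divisor}
We may assume that the curve is $a(\Theta_*,\Theta_p)$ and that $\rho_0=\alpha^1_{p_1}$. Write $A_p=\{\alpha^1_{p_1},p+e_1,p-e_1\}$. By \eqref{eq:a} and \eqref{eq:b},
\[
a(\Theta_*,\Theta_p)+b(A_p)\equiv a(\Theta_*,\Theta_{p+e_1})+b(A_{p+e_1}).
\]
The class $b(A_p)$ is contracted, and $\rho_0\notin\Theta_*\cap\Theta_{p+e_1}$. Hence $\varphi_*a(\Theta_*,\Theta_p)\in\cF'$. We conclude that $\varphi_*\cF\subset\cF'$.

\subsubsection{The curves $C_T$}
Some member of $T$ contains $\rho_0$. We may therefore assume that $T=\{\Theta_*,\Pi_0,\Pi_1,\Pi_2\}$ and that $\rho_0$ lies in the factor $A=\{\alpha^1_0,\alpha^1_1,\alpha^1_2\}$. Then
\[
C_T+b(A)\equiv\sum_{i\in\bF_3}a(\Pi_i,\Pi'_0)+\sum_{A'\text{ a factor of }\Pi'_0}b(A'),
\]
because the divisor \eqref{eq:D} has degree $x(A)+y_{\Pi_0}+y_{\Pi_1}+y_{\Pi_2}$ on both sides. The class $b(A)$ is contracted, so $\varphi_*C_T\in\varphi_*\cF\subset\cF'$. \qed

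\end{document}
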